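# Multipartite correlations in open quantum networks without permutation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary multipartite mutual information of a permutation-invariant open quantum system has been expressed through time averages over its mean-field attractor. Whether this picture survives disorder or a finite interaction range was left open. We prove a site-resolved version of the formula for networks with pairwise couplings and local relaxation, assuming no symmetry. Its error vanishes as a power of the coordination number, uniformly in the system size. For networks built from approximate copies of a continuum model, we also prove that noise concentrates the stationary state on the attracting set, a step that was previously assumed. As a result, the extensive correlations produced by time-dependent attractors survive weak disorder and weak short-range interactions, and they occur in networks of bounded degree. We obtain closed formulas for the driven-dissipative Lipkin-Meshkov-Glick model with strong pump disorder or with slowly decaying power-law couplings.

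## I. Introduction

The correlations in a state $\rho$ of $N$ units with marginals $\rho_i$ can be quantified by the multipartite mutual information

$$I_M=\sum_{i=1}^N S(\rho_i)-S(\rho),\tag{1}$$

where $S$ is the von Neumann entropy. It requires no choice of order parameter, which makes it a natural probe of collective effects such as synchronization. Building on a classical result [2], Ptaszyński, Chudak and Esposito [1] found that stationary states of permutation-invariant Lindblad equations with a unique ergodic mean-field attractor satisfy

$$\lim_{N\to\infty}\frac{I_M}{N}=S\big(\overline{\rho[\xi_t]}\big)-\overline{S(\rho[\xi_t])}.\tag{2}$$

Here $\rho[\xi_t]$ is the mean-field state of one unit and the bar is a time average. They concluded that time-dependent attractors produce robust extensive correlations, and asked whether this extends to disordered and finite-range models. Their derivation uses the representation theory of the permutation group. It also infers the concentration of the stationary state on the attractor from the analogy with classical systems.

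The related rigorous results do not settle these points. Mean-field dynamics is exact at finite times for infinite-range and strong long-range models [3,4]. In the symmetric case this has recently been proved in relative entropy [5,6]. Carollo [7] extended the finite-time theory to mixtures and superpositions of clustering states, and constructed quasi-stationary states by averaging over a cycle. Permutation-invariant states obey a de Finetti theorem in Wasserstein distance [8]. Without that symmetry, mean-field descriptions are available for ground-state energies on graphs of high degree [9] and for thermal states on dense graphs [10]. None of these works determines the entropy of a nonequilibrium stationary state without permutation symmetry.

Here we do so in two steps. We first prove a site-resolved form of Eq. (2) that involves an ensemble of mean-field trajectories. It holds on any graph of large coordination number, including finite-range lattices with $N\to\infty$ taken first. We then identify the ensemble for a class of networks that includes disordered, power-law, sparse and modular ones. A special case is a proof of Eq. (2) for two-body models with local relaxation and sufficient noise.

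Section II develops the theory and contains the main results, Eqs. (10), (15) and (16). Section III applies them to the Lipkin-Meshkov-Glick (LMG) model. Section IV treats robustness, and Sec. V states what remains open. The appendices complete the proofs.

## II. Theoretical framework

### A. Network dynamics

Each unit has $d$ levels. We choose traceless Hermitian operators $v_\alpha$ with $\mathrm{Tr}(v_\alpha v_\beta)=d\,\delta_{\alpha\beta}$, and write one-unit states as $\rho[\xi]=(1+\xi\cdot v)/d$. With composite indices $a=(i,\alpha)$, the master equation is

$$d_t\rho=\mathcal L\rho=-i[H,\rho]+\sum_{a,b}\mathsf D_{ab}\Big(v_b\rho v_a-\tfrac12\{v_av_b,\rho\}\Big),\qquad H=\sum_ah_av_a+\tfrac12\sum_{a,b}\mathsf J_{ab}v_av_b.\tag{3}$$

The matrix $\mathsf J$ is real and symmetric, with vanishing diagonal blocks $\mathsf J_{ii}$. The matrix $\mathsf D\ge0$ contains both local and collective dissipation.

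Put $w_{ij}=\|\mathsf J_{ij}\|+\|\mathsf D_{ij}\|$ for $i\ne j$, and $w_{ii}=0$. We assume bounded rates per unit, so that in a suitable unit of time

**(i)** $\;|h_i|+\|\mathsf D_{ii}\|+\sum_jw_{ij}\le1$ for all $i$.

By a *coordination number* we mean any $z\ge1$ such that

$$\frac1N\sum_{i,j}w_{ij}^2\le\frac1z.\tag{4}$$

For example, this holds if each unit is coupled equally to $z$ others.

The mean-field equations are

$$d_t\xi_i=A_i\xi_i+c_i+B(f_i,\xi_i),\qquad f_i=\sum_j\mathsf K_{ij}\xi_j.\tag{5}$$

Here $A_i\xi+c_i$ is the Bloch form of the one-unit Lindbladian $\mathcal L_i$ built from $h_i$ and $\mathsf D_{ii}$. The couplings are $\mathsf K_{ij}=\mathsf J_{ij}+\mathrm{Im}\,\mathsf D_{ij}$ (entrywise) for $i\neq j$, with $\mathsf K_{ii}=0$. The precession term is defined by $B(f,\xi)\cdot v=-i[f\cdot v,\xi\cdot v]$.

Our second assumption is that a unit driven by a prescribed field forgets its initial state.

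**(ii)** For every $i$ and every prescribed $f_i(t)$, any two solutions of the first equation in (5) satisfy

$$|\xi_i(t)-\xi_i'(t)|\le C_0e^{-\gamma_0t}|\xi_i(0)-\xi_i'(0)|.\tag{6}$$

Since $\xi\cdot B(f,\xi)=0$, it suffices that $A_i+A_i^T\le-2\gamma_0$. This is the case for spins 1/2 with local pumping or decay. The rate $\gamma_0>0$ may be much smaller than the couplings, so the coupled equations can still oscillate or be chaotic.

Below, $C$ denotes constants that depend only on $d$, $C_0$ and $\gamma_0$.

### B. Product-state description

We compare many-body states in the quantum Wasserstein norm [11]. For a traceless Hermitian operator $\Delta$,

$$\|\Delta\|_{W_1}=\max_{\|O\|_L\le1}\mathrm{Tr}(O\Delta),\qquad\|O\|_L=2\max_i\min_{O'}\|O-O'\|,\tag{7}$$

where $O$ and $O'$ are Hermitian and $O'$ acts trivially on unit $i$. If $\mathrm{Tr}_i\Delta=0$ for some $i$, then $\|\Delta\|_{W_1}\le\|\Delta\|_1/2$. Testing with sums of one-unit operators gives $\sum_i\|\rho_i-\sigma_i\|_1\le2\|\rho-\sigma\|_{W_1}$.

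De Palma and Trevisan [12, Theorem 9.1] proved that any two states of $N$ qudits satisfy

$$\frac{|S(\rho)-S(\sigma)|}{N}\le h_2(x)+x\ln(d^2-1)\le C\sqrt x,\qquad x=\frac{\|\rho-\sigma\|_{W_1}}{N},\tag{8}$$

where $h_2$ is the binary entropy.

Now let $\rho$ be any stationary state. Suppose that a small random fraction of the units is measured, with record $\ell$. Given $\ell$, the fields acting on the units fluctuate only weakly. The conditional state therefore evolves almost as if the units were driven independently by the mean fields. By (ii), such an evolution erases the remaining correlations of all orders. On average, however, the state has hardly changed, because it was stationary.

Appendix A makes this argument quantitative. It proves that there is a random variable $\ell$ with Shannon entropy $H(\ell)\le CNz^{-1/10}$, and a solution $\xi^\ell(t)$ of Eq. (5) for each of its values, such that for all $t\ge0$

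$$\frac1N\Big\|\rho-\mathbb E\bigotimes_i\rho[\xi_i^\ell(t)]\Big\|_{W_1}\le\eta_t\equiv C\big(e^{Ct}z^{-1/5}+e^{-\gamma_0t}\big).\tag{9}$$

Here $\mathbb E$ averages over $\ell$. This positive mixture replaces the P-representation used in Ref. [1].

Some local relaxation is necessary for Eq. (9). Under purely collective dynamics a product of singlets is stationary, and its distance from every separable state is of order $N$.

### C. Multipartite mutual information

The entropy of the mixture in Eq. (9) exceeds the mean entropy of its components by an amount between $0$ and $H(\ell)$. Equations (8) and (9) therefore give

$$\Big|S(\rho)-\sum_i\mathbb E\,S(\rho[\xi_i^\ell(t)])\Big|\le CN\sqrt{\eta_t},\qquad\sum_i\big\|\rho_i-\mathbb E\,\rho[\xi^\ell_i(t)]\big\|_1\le2N\eta_t.$$

We average both bounds over a window $t_1\le t\le t_2$, and denote this average by a bar. To the second bound we apply the one-unit case of Eq. (8) and the concavity of the square root. This gives our first main result.

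**Result 1.** *Under (i) and (ii), every stationary state satisfies*

$$\left|\frac{I_M}{N}-\frac1N\sum_i\Big[S\big(\mathbb E\,\overline{\rho[\xi_i^\ell]}\big)-\mathbb E\,\overline{S(\rho[\xi_i^\ell])}\Big]\right|\le C\big(e^{Ct_2}z^{-1/10}+e^{-\gamma_0t_1/2}\big).\tag{10}$$

If $t_2=2t_1$ is a small multiple of $\ln z$, the error is bounded by a negative power of $z$. It does not depend on $N$, the geometry or the disorder.

### D. Selection of the attractor

It remains to determine which trajectories make up the ensemble. Invariance under the mean-field flow cannot decide this. By Brouwer's theorem the flow always has a fixed point, and an ensemble concentrated there would give $I_M/N\approx0$ even when that point is unstable.

We label the units by points $x$ of a probability space $\Omega$, which may encode both position and disorder. A *continuum model* is the equation

$$d_t\xi=g(\xi)\equiv A\xi+c+B(K\xi,\xi),\qquad(K\xi)(x)=\int K(x,x')\xi(x')\,dx'.\tag{11}$$

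The coefficients $A(x)$ and $c(x)$ come from a measurable family of one-unit Lindbladians obeying (i) and (ii). The integral of $\|K(x,x')\|$ over either variable is at most 1. Equation (11) defines a flow $\phi_t$ on the set $\mathcal X$ of profiles $\xi(x)$ of physical Bloch vectors.

For functions we use the norm $\|\xi\|=\int|\xi(x)|dx$. For kernels we use $\|K\|_*=\sup_{|\zeta(x)|\le1}\|K\zeta\|$. The latter is bounded both by the $L^1$ norm of the kernel and by its operator norm on $L^2$.

We make one assumption about the flow.

**(iii)** A compact invariant set $\mathcal A\subset\mathcal X$ uniformly attracts a neighborhood of itself, and every trajectory comes arbitrarily close to the basin of $\mathcal A$.

An attractor with a dense basin satisfies (iii). Unstable fixed points and cycles outside $\mathcal A$ are allowed.

Consider a set $\mathcal M$ of $n$ units, which may be the whole network. Divide $\Omega$ into cells $\Omega_i$ of measure $1/n$, one for each unit. Arrays on $\mathcal M$ then become step functions, and a matrix $\mathsf K_{ij}$ becomes the step kernel $n\mathsf K_{ij}$.

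Fix $\nu>0$. We call $\mathcal M$ an *$\epsilon$-copy* of the continuum model if $n\ge1/\epsilon$ and two conditions hold. The first is

$$\|A_{\mathcal M}-A\|+\|c_{\mathcal M}-c\|+\|\mathsf K_{\mathcal M}-K\|_*+\frac1n\sum_{i\in\mathcal M,\,j\notin\mathcal M}w_{ij}\le\epsilon.\tag{12}$$

The second is that some real matrix $\mathsf F$ supported on $\mathcal M$ satisfies

$$\mathsf D\ge\nu\,\mathsf F\mathsf F^T,\qquad\|\mathsf F-K\|_*\le\epsilon,\qquad\sum_j\|\mathsf F_{ij}\|\le1.\tag{13}$$

Condition (13) says that each mean field is accompanied by some noise. If $\mathsf D\ge\nu$, it follows from (12) with $\mathsf F=\mathsf K_{\mathcal M}$. It also holds for the degenerate noise of the LMG model.

Appendix B proves that the coarse-grained profile of an $\epsilon$-copy lies near $\mathcal A$, except with probability exponentially small in $n$. Leaving the neighborhood of $\mathcal A$ is exponentially unlikely, whereas entering it has an arbitrarily small exponential cost. This is the classical mechanism of Freidlin and Wentzell [15] and Ruelle [16], which we establish through operator inequalities.

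For a probability measure $\mu$ on profiles, define

$$\chi(\mu)=\int dx\,\Big\{S\big(\mathbb E_\mu\,\rho[\xi(x)]\big)-\mathbb E_\mu\,S\big(\rho[\xi(x)]\big)\Big\}.\tag{14}$$

Let $\chi_-$ and $\chi_+$ be its minimum and maximum over the invariant measures on $\mathcal A$. Combining the concentration bound with Eq. (10) gives our second main result (Appendix C).

**Result 2.** *Fix $\nu$ and a continuum model obeying (iii). For every $\eta>0$ there is an $\epsilon>0$ with the following property. If a network obeys (i) and (ii), has $z\ge1/\epsilon$, and can be partitioned into $\epsilon$-copies, then all its stationary states satisfy*

$$\chi_--\eta\le I_M/N\le\chi_++\eta.\tag{15}$$

*In particular, if $\mathcal A$ carries a single invariant measure, then along any sequence of such networks with $\epsilon\to0$*

$$\lim\frac{I_M}{N}=\int dx\,\Big\{S\big(\overline{\rho[\xi_t(x)]}\big)-\overline{S(\rho[\xi_t(x)])}\Big\},\tag{16}$$

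*where the bar is the infinite-time average along any trajectory on $\mathcal A$.*

Equation (16) covers fixed points, limit cycles and quasiperiodic tori. For constant coefficients, the spatial mean of a profile obeys the usual mean-field equation, and by (ii) the profile approaches its mean. Equation (16) then reduces to Eq. (2).

## III. Example: inhomogeneous LMG model

We take the zero-field model of Ref. [1] and allow a general coupling matrix $G$ and site-dependent pumping:

$$\begin{aligned}d_t\rho={}&-\frac{i\mathcal J}{4}\sum_{i,j}G_{ij}\big[\sigma_x^{(i)}\sigma_x^{(j)}+\sigma_y^{(i)}\sigma_y^{(j)},\rho\big]+\Gamma\sum_{i,j}G_{ij}\Big(\sigma_-^{(j)}\rho\,\sigma_+^{(i)}-\tfrac12\{\sigma_+^{(i)}\sigma_-^{(j)},\rho\}\Big)\\&+\frac\gamma2\sum_i\Big((1+p_i)\mathcal D[\sigma_+^{(i)}]+(1-p_i)\mathcal D[\sigma_-^{(i)}]\Big)\rho.\end{aligned}\tag{17}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\mathcal J\ne0$ and $p_i\in[0,1]$. The matrix $G$ is symmetric and positive semidefinite, with unit row sums and entries in $[0,1/z]$. Reference [1] has $G_{ij}=1/N$ and $p_i=1$.

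Write $s=\xi_x+i\xi_y$, $m=\xi_z$ and $\kappa=\Gamma/2-i\mathcal J$. Up to terms of order $1/z$ coming from $G_{ii}$, Eq. (5) reads

$$d_ts_i=\kappa m_i(Gs)_i-\tfrac\gamma2s_i,\qquad d_tm_i=-\mathrm{Re}\big[\kappa s_i^*(Gs)_i\big]+\gamma(p_i-m_i).\tag{18}$$

Assumption (ii) holds with $\gamma_0=\gamma/2$. Since $G\le1$ as a matrix, pumping and collective decay together give

$$\mathsf D\ge\tfrac12\min(\Gamma,\gamma/2)\,G\otimes1_{xy},$$

where $1_{xy}$ projects on the transverse components. Apart from its diagonal blocks, $\mathsf K$ equals $G\otimes\mathsf k$, where $\mathsf k\mathsf k^T=|\kappa|^21_{xy}/4$. Because $G^2\le G$, the choice $\mathsf F=G\otimes\mathsf k$ fulfills the noise condition (13) in all the examples below.

*Arbitrary graphs below threshold.* Let $p_i=1$ and $\Gamma<\gamma$. Equation (18) gives

$$d_t\sum_i\big[|s_i|^2+(1-m_i)^2\big]=\Gamma s^\dagger Gs-\gamma\sum_i\big[|s_i|^2+2(1-m_i)^2\big].$$

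The mean squared distance from the fully polarized state thus decays to $O(1/z)$, at a rate of at least $\gamma-\Gamma$. By Eq. (10), $I_M/N$ is bounded by a negative power of $z$, uniformly in $N$ and in the graph.

*Strong disorder.* Let $G_{ij}=1/N$, and let the empirical distribution of the $p_i$ converge to an arbitrary law on $[0,1]$. We denote averages over this law by $\langle\cdot\rangle$. After sorting the $p_i$, the network is an $\epsilon$-copy of the corresponding continuum model, with $\epsilon\to0$.

Assume $q\equiv\gamma/(\Gamma\langle p\rangle)<1$. Appendix D verifies (iii) for the limit cycle

$$s=p\sqrt{2q(1-q)}\;e^{-i\mathcal J\gamma t/\Gamma},\qquad m=pq.$$

With $b(x)=h_2[(1+x)/2]$, Eq. (16) gives

$$\lim_{N\to\infty}\frac{I_M}N=\Big\langle b(pq)-b\big(p\sqrt{q(2-q)}\big)\Big\rangle=\sum_{k\ge1}\frac{q^k(2-q)^k-q^{2k}}{2k(2k-1)}\,\langle p^{2k}\rangle.\tag{19}$$

For $p=1$ this proves the zero-field expression of Ref. [1], whose value we call $\chi_0$.

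With disorder, the mean magnetization evolves exactly as in a uniform model with pumping $\langle p\rangle$. Inserting it into Eq. (2) would nevertheless give the wrong answer, because it would replace $\langle p^{2k}\rangle$ by $\langle p\rangle^{2k}$. All coefficients of the series are positive. Disorder therefore *enhances* the correlations, by a factor of at least $\langle p^2\rangle/\langle p\rangle^2$.

*Power-law couplings.* Let $p_i=1$, and place the spins on a ring of unit length with periodic distance $|x-x'|$. Take

$$G_{ij}=N\int_{\Omega_i}\!dx\int_{\Omega_j}\!dx'\,G(x,x'),\qquad G(x,x')=(1-\theta)\,(2|x-x'|)^{-\theta}.\tag{20}$$

For $\Gamma>\gamma$ and $0\le\theta<\gamma/\sqrt{\Gamma^2+4\mathcal J^2}$, Appendix D verifies (iii) for the uniform cycle. Hence $I_M/N\to\chi_0$ throughout this range of exponents.

## IV. Robustness of extensive scaling

The entropy is strictly concave, so $\chi(\mu)=0$ only when $\mu$ is concentrated on one profile. An invariant measure of this kind sits on a fixed point. Thus $\chi_->0$ whenever $\mathcal A$ contains no fixed point, and Eq. (15) then gives $I_M\ge\chi_-N/2$ for all sufficiently small $\epsilon$. This argument needs neither structural stability nor a unique invariant measure, so it includes chaotic attractors. If instead $\mathcal A$ is a single point, then $I_M/N\le\eta$.

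The allowed perturbations need not be of mean-field type. Take the LMG model with $p_i=1$ and $\Gamma>\gamma$, and fix $\eta>0$. Result 2 gives $|I_M/N-\chi_0|\le\eta$, uniformly for large $N$, in each of the following cases.

1. *Weak disorder and short-range interactions.* Add to the all-to-all model any one- and two-body Hamiltonian whose strength per spin is small but independent of $N$. Examples are a transverse field, random detunings and nearest-neighbor exchange.

2. *Networks of bounded degree.* Let $\mathsf A$ be the adjacency matrix of a $z$-regular graph whose nontrivial eigenvalues have modulus at most $3\sqrt z$. Large random regular graphs have this property with high probability [17]. Then $G=(\mathsf A/z)^2$ is within $9/z$ of the all-to-all matrix in operator norm. A large fixed $z$ therefore suffices, although each spin has at most $z^2$ partners.

3. *Finite-range arrays.* Place an all-to-all cluster of large fixed size at each site of a lattice of any dimension. Couple neighboring clusters by any two-body Hamiltonian of small strength per spin. Each cluster is then an $\epsilon$-copy.

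The last case includes uncoupled clusters. Without permutation invariance, a macroscopic value of $I_M$ therefore does not certify synchronization across the whole system.

Extensivity alone also ceases to distinguish the phases. Indeed, $I_M$ is at least the sum of the mutual informations of disjoint pairs, so any uniform nearest-neighbor correlation makes it extensive. The distinction that survives is the one in Eq. (15): as $\epsilon\to0$, the density $I_M/N$ vanishes for a fixed point and stays bounded away from zero for an attracting set without fixed points.

## V. Concluding remarks

The link between multipartite correlations and mean-field trajectories does not depend on permutation symmetry. A large coordination number and local relaxation suffice. For approximate copies of a continuum model, noise also selects the attracting set, which makes the mutual information explicitly computable.

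Several questions remain open. For a homogeneous lattice in the oscillating phase, with an interaction range much shorter than its size, Eq. (10) holds but we have not identified the ensemble. It may contain traveling waves or defects. When $\mathcal A$ carries several invariant measures, Eq. (15) does not say which one is selected. Finally, we have treated only pairwise couplings, and we have not optimized the exponents.

## Appendix A: Product-state decomposition

Throughout the appendices, $\{M_y\}$ is a fixed one-unit measurement with $d^2$ linearly independent positive elements. We denote its outcome on unit $i$ by $Y_i$.

### 1. Conditioning

This step adapts the conditioning method of Refs. [13,14], which Brandão and Harrow [9] applied to quantum states.

Include each unit in a random set $\mathcal R$ independently with probability $\pi$, and let the $Y_i$ be the outcomes in the state $\rho$. Differentiating with respect to each inclusion probability gives

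$$-\frac{d}{d\pi}\,\mathbb E_{\mathcal R}H(Y_j|Y_{\mathcal R\setminus j})=\sum_{k\ne j}\mathbb E_{\mathcal R}\,I(Y_j:Y_k|Y_{\mathcal R\setminus\{j,k\}}).$$

The entropy on the left lies in $[0,2\ln d]$. Put $\delta=z^{-1/5}/2$. Integrating over $\pi\in[0,\delta]$ shows that, for some $\pi\le\delta$, the average over $j$ of the right side is at most $2\ln d/\delta$. We fix this $\pi$.

Let $\ell=(\mathcal R,Y_{\mathcal R})$. Let $\rho^\ell$ be the conditional state of the unmeasured units, tensored with the maximally mixed state on $\mathcal R$. Then

$$H(\ell)\le N[h_2(\delta)+2\delta\ln d]\le CNz^{-1/10},\qquad\|\rho-\mathbb E\rho^\ell\|_{W_1}\le\delta N.\tag{A1}$$

The second bound follows by replacing the units of $\mathcal R$ one at a time.

Define $c^\ell_{jk}=\|\rho^\ell_{jk}-\rho^\ell_j\otimes\rho_k^\ell\|_1$ for $j\ne k$, and $c^\ell_{jj}=1$. For $j\ne k$, this quantity vanishes if either unit belongs to $\mathcal R$. Otherwise, informational completeness and Pinsker's inequality bound its square by $C$ times the mutual information of $Y_j$ and $Y_k$ given the record. Hence

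$$\mathbb E\,\Theta_\ell\le C/\delta,\qquad\Theta_\ell\equiv\frac1N\sum_{j,k}(c_{jk}^\ell)^2.\tag{A2}$$

We take $\xi^\ell(t)$ to be the solution of Eq. (5) that starts from the marginals of $\rho^\ell$.

### 2. Growth of the Lipschitz constant

Let $\mathsf W$ be the matrix $\mathsf J-i\mathsf D$ with its diagonal blocks removed, so that $\mathrm{Re}\,\mathsf W=\mathsf K$. Put $\Xi_a=\sum_b\mathsf W_{ab}v_b$. The adjoint of Eq. (3) is

$$\mathcal L^\dagger O=\sum_i\mathcal L_i^\dagger O+\frac i2\sum_a\Big([v_a,O]\,\Xi_a+\Xi_a^\dagger\,[v_a,O]\Big).\tag{A3}$$

The second sum consists of pair terms $\mathcal L_{ij}^\dagger$ of norm at most $Cw_{ij}$. Each of them annihilates operators that act trivially on both $i$ and $j$.

We now use a standard propagation argument (cf. [18]). Let $\mathcal E_k$ be the normalized partial trace over unit $k$, and let $\mathcal P_k=1-\mathcal E_k$. Then

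$$\tfrac12\|O\|_L\le\max_k\|\mathcal P_kO\|\le\|O\|_L.$$

Only terms that involve unit $k$ contribute to $[\mathcal P_k,\mathcal L^\dagger]$. The commutator $[\mathcal P_k,\mathcal L_k^\dagger]$ annihilates $\mathcal E_kO$. Likewise, $[\mathcal P_k,\mathcal L^\dagger_{kj}]$ annihilates $\mathcal E_k\mathcal E_jO$, which is within $2\|O\|_L$ of $O$. By (i), it follows that $\|[\mathcal P_k,\mathcal L^\dagger]O\|\le C\|O\|_L$.

For $O_t=e^{t\mathcal L^\dagger}O$ we have $d_t\mathcal P_kO_t=\mathcal L^\dagger\mathcal P_kO_t+[\mathcal P_k,\mathcal L^\dagger]O_t$. The semigroup contracts the operator norm, so Duhamel's formula and Grönwall's inequality give

$$\|O_t\|_L\le2e^{Ct}\|O\|_L.\tag{A4}$$

### 3. Comparison with independent units

Fix $\ell$. Let $\Phi_t=\bigotimes_i\Phi_{i,t}$ be the product channel in which unit $i$ evolves under $\mathcal L_i$ and the field $[\mathsf K\xi^\ell(t)]_i$. The state $\sigma_t=\Phi_t\rho^\ell$ has marginals $\rho[\xi^\ell_i(t)]$. Its pair correlations are at most $c^\ell_{jk}$, because channels contract the trace norm.

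The adjoint generator of $\Phi_t$ is Eq. (A3) with $\Xi_a$ replaced by its mean in $\sigma_t$. The deviations $\Delta_a=\Xi_a-\mathrm{Tr}(\sigma_t\Xi_a)$ satisfy

$$\frac1N\sum_a\mathrm{Tr}(\sigma_t\Delta_a^\dagger\Delta_a)\le\frac CN\sum_{j,k}(w^2)_{jk}c^\ell_{jk}\le C\sqrt{\frac{\mathrm{Tr}\,w^4}{N}\,\Theta_\ell}\le C\sqrt{\Theta_\ell/z}.$$

The last step uses $\|w\|\le1$ and Eq. (4). Duhamel's formula gives

$$\mathrm{Tr}\big[O(e^{t\mathcal L}\rho^\ell-\sigma_t)\big]=\frac i2\int_0^tdt'\sum_a\mathrm{Tr}\Big[\sigma_{t'}\big([v_a,O_{t-t'}]\Delta_a+\Delta_a^\dagger[v_a,O_{t-t'}]\big)\Big].$$

We apply the Cauchy-Schwarz inequality, the bound $\|[v_a,O]\|\le C\|O\|_L$, and Eq. (A4). The result is

$$\|e^{t\mathcal L}\rho^\ell-\sigma_t\|_{W_1}\le CNe^{Ct}(\Theta_\ell/z)^{1/4}.\tag{A5}$$

By (ii), $\Phi_{i,t}$ differs by at most $Ce^{-\gamma_0t}$ from the channel that discards its input and prepares $\rho[\xi_i^\ell(t)]$. This also holds in diamond norm, since $d$ is fixed. Replace the channels one at a time. Each resulting difference has zero partial trace over the unit concerned, so

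$$\Big\|\sigma_t-\bigotimes_i\rho[\xi_i^\ell(t)]\Big\|_{W_1}\le CNe^{-\gamma_0t}.\tag{A6}$$

Finally, stationarity and Eqs. (A1) and (A4) give $\|\rho-\mathbb E\,e^{t\mathcal L}\rho^\ell\|_{W_1}\le2e^{Ct}\delta N$. We add the averages of (A5) and (A6). Since Eq. (A2) implies $\mathbb E(\Theta_\ell/z)^{1/4}\le Cz^{-1/5}$, this proves Eq. (9).

## Appendix B: Concentration on the attracting set

Fix an $\epsilon$-copy of size $n$. Integrable functions can be approximated by step functions. Hence, for any $\epsilon'>0$, there is a partition of $\Omega$ into finitely many *blocks* whose averaging operator $\Pi$ satisfies

$$\|A-\Pi A\|+\|c-\Pi c\|+\|K-\Pi K\Pi\|_*\le\epsilon'.$$

The blocks do not depend on $n$ and need not be unions of cells. We always take $\epsilon\le\epsilon'$.

Define vectors $e(y)$ by $\sum_ye(y)M_y=v$. Let $X$ be the result of applying $\Pi$ to the step function $e(Y_i)$. We prove the following statement.

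*For every small $r>0$ there is a $\beta>0$ such that, for all sufficiently small $\epsilon'$, every stationary state obeys*

$$\Pr[\mathrm{dist}(X,\mathcal A)\ge r]\le C'e^{-\beta n/8}.\tag{B1}$$

Constants $C'$ may depend on the continuum model, $\nu$, $\Pi$ and the other parameters chosen below. They do not depend on $n$ or on the particular network, so we may assume that $n$ is large.

### 1. Steering the mean-field flow

Consider two solutions of a one-unit equation with the same prescribed field, one of which has an additional source $\varsigma(t)$. By (ii) and Duhamel's formula,

$$|\xi(t)-\xi'(t)|\le C_0e^{-\gamma_0t}|\xi(0)-\xi'(0)|+C_0\int_0^t|\varsigma(t')|\,dt'.\tag{B2}$$

A change of the field from $f$ to $f'$ acts as a source of size at most $C|f-f'|$.

A *control* is a piecewise continuous family of profiles $u_t$, bounded pointwise by the diameter of the set of Bloch vectors. It changes the drift to $g_u(\xi)=g(\xi)+B(Ku,\xi)$. On the bounded profiles considered here, $g_u$ has a Lipschitz constant $C_1\ge1$ that depends only on $d$.

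**Steering lemma.** *For all $r,\omega>0$ there is a time $\tau_*$ with the following property. Every $\xi\in\mathcal X$ admits a control with $\int dt\int dx\,|u|^2\le\omega$ that keeps its trajectory within $r/2$ of $\mathcal A$ for all $t\ge\tau_*$.*

*Proof.* Fix a small $\delta'>0$. By (iii), the free trajectory of $\xi$ comes at some time $t'$ to a distance less than $\delta'$ from a point $\xi'$ of the basin. After a further time $t''$, the free trajectory $\xi'_t$ of that point stays within $r/4$ of $\mathcal A$.

From time $t'$ on, drive $\xi_t$ with the prescribed field $K\xi'_t$, as in drive-response synchronization [19]. This amounts to the control $u_t=\xi'_t-\xi_t$. By (ii), $\|u_t\|\le C_0\delta'e^{-\gamma_0(t-t')}$, so the cost is at most $C\delta'$. For small $\delta'$, both requirements are met from time $t'+t''$ on.

Let $\tau(\xi)$ be the infimum of the possible values of $t'+t''$. It remains to show that $\tau$ is bounded. It is locally bounded by continuity of the flow, and $\tau(\xi)\le t+\tau(\phi_t\xi)$. If it were unbounded, there would be profiles $\xi^k$ with $\tau(\phi_k\xi^k)\ge k$.

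The set $K\mathcal X$ is precompact, because $K$ is a limit of finite-rank kernels. The fields $K\phi_{k+t}\xi^k$ are uniformly Lipschitz in $t$. By the Arzelà-Ascoli theorem, a subsequence of them converges on all bounded intervals of $t\le0$. Equation (B2) then shows that $\phi_k\xi^k$ is a Cauchy sequence along this subsequence. This contradicts local boundedness. ∎

### 2. Dynamics of the measured profile

In the network, a control acts through the Hamiltonian $\sum_a(\mathsf Fu)_av_a$, with $u$ averaged over the cells. We write $\mathcal T_t^u$ for the resulting Heisenberg evolution, and $\mathcal T_t$ when $u=0$.

For a real function $\varphi$ of the outcomes, put $\hat\varphi=\sum_Y\varphi(Y)\bigotimes_iM_{Y_i}$. For an event $Z$, the operator $\hat Z$ is defined by its indicator function. The map $\varphi\mapsto\hat\varphi$ is positive and unital, and it is a bijection onto the Hermitian operators. The controlled Heisenberg generator therefore corresponds to an operator

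$$L\varphi(Y)=\sum_{Y'}R(Y,Y')[\varphi(Y')-\varphi(Y)].$$

Here $Y'$ differs from $Y$ in at most two places. The sum of $|R|$ over the moves that affect the copy is at most $Cn$. The rates $R$ may be negative, but we will use only their size and the positivity of the outcome probabilities.

Apply Eq. (A3) to a one-unit operator. The result contains only products of operators on distinct units. Hence $L\,e(Y_i)$ is exactly the right side of Eq. (5), with the control included, evaluated at $\xi_j=e(Y_j)$. It follows that

$$\|LX-g_u(X)\|\le C\epsilon'.\tag{B3}$$

Indeed, by (12) and (13), the network drift and $g_u$ are both within $C\epsilon'$ of the drift with coefficients $\Pi A$, $\Pi c$ and $\Pi K\Pi$. That drift commutes with $\Pi$.

Let $\xi_t\in\mathcal X$ solve $d_t\xi=g_u(\xi)$. For $\epsilon'\le\lambda\le1$, define

$$\varphi_t=e^{\lambda_tnV(X-\xi_t)},\qquad\lambda_t=\lambda e^{-C_1t},\qquad V(\zeta)=\int\sqrt{|\zeta(x)|^2+\lambda^2}\,dx.$$

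We have $\|\zeta\|\le V(\zeta)\le\|\zeta\|+\lambda$, and the gradient of $V$ is pointwise bounded by 1. One move changes $V$ by at most $C/n$, with a second-order remainder of at most $C'/n^2$. Expanding the exponential gives

$$\frac{(\partial_t+L)\varphi_t}{\varphi_t}\le\lambda_tn\Big[-C_1V+\|LX-g_u(\xi_t)\|+C\lambda+\frac{C'}n\Big]\le C\lambda\lambda_tn.$$

The last step uses (B3) and the Lipschitz bound on $g_u$. We integrate this inequality in an arbitrary initial state and obtain

$$\mathcal T_t^u(\hat\varphi_t)\le e^{C\lambda^2n}\hat\varphi_0.\tag{B4}$$

### 3. Exponential bounds

Choose a finite $\lambda$-net $\{\xi^j\}_{j\ge1}$ of the block-constant profiles in $\mathcal X$. Split the outcomes into the event $Z_0=\{\mathrm{dist}(X,\mathcal X)>\lambda\}$ and disjoint events $Z_j$ on which $\|X-\xi^j\|\le2\lambda$. There are at most $C'$ such events.

For a block-constant $k$ with $|k(x)|\le d$, write $(k,X)=\int k\cdot X\,dx$. The function $e^{\lambda n(k,X)}$ corresponds to the positive product operator

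$$E_{\lambda k}=\bigotimes_{i\in\mathcal M}\big[1+\lambda k_i\cdot v+O(\lambda^2)\big],\tag{B5}$$

where $k_i$ is the average of $k$ over $\Omega_i$. The first-order terms cancel in $E_{\lambda k}^{1/2}E_{-\lambda k}E_{\lambda k}^{1/2}$, so the norm of this operator is at most $e^{C\lambda^2n}$.

Take $\xi_0=\xi^j$, and let $k$ run over the block-constant profiles with components $\pm1$. Pointwise inequalities between functions of $X$ give

$$\hat\varphi_0\le e^{\lambda^2n}\sum_ke^{-\lambda n(k,\xi^j)}E_{\lambda k},\qquad\hat Z_j\le e^{2d\lambda^2n}e^{\lambda n(k,\xi^j)}E_{-\lambda k}\quad\text{for each }k.$$

Positive operators obey $\|E^{1/2}OE^{1/2}\|=\|O^{1/2}EO^{1/2}\|$. Hence $\|\hat Z_j^{1/2}\hat\varphi_0\hat Z_j^{1/2}\|\le C'e^{C\lambda^2n}$. Together with (B4), this shows that any event $Z$ on which $\|X-\xi_t\|\ge r/2$ satisfies

$$\big\|\hat Z_j^{1/2}\,\mathcal T_t^u(\hat Z)\,\hat Z_j^{1/2}\big\|\le C'e^{-\lambda_tnr/2+C\lambda^2n}.\tag{B6}$$

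Next we bound $\hat Z_0$. Cover the possible values of $X$ on $Z_0$ by $C'$ balls of radius $\lambda/2$, with centers farther than $\lambda$ from $\mathcal X$. For each center, let $k$ be the blockwise unit vector pointing to it from the nearest physical Bloch vector, with $k=0$ on physical blocks. By convexity, $(k,X)\ge\sup_{\xi\in\mathcal X}(k,\xi)+\lambda/2$ on the ball.

Equation (B5) also gives $\|E_{\lambda'k}\|\le\exp[\lambda'n\sup_{\mathcal X}(k,\xi)+C\lambda'^2n]$. Taking $\lambda'$ to be a small multiple of $\lambda$, we obtain

$$\|\hat Z_0\|\le C'e^{-\lambda^2n/C}.\tag{B7}$$

Given $t$ and $r$, we now choose $\lambda=re^{-C_1t}/C$ with $C$ large. Both (B6) and (B7) are then at most $C'e^{-\beta(t,r)n}$. The exponent $\beta(t,r)>0$ does not depend on $\Pi$ or on the control.

We will convert these bounds into operator inequalities with a known estimate [20]. For $0\le E,O\le1$,

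$$E+O\le1+\|E^{1/2}OE^{1/2}\|^{1/2}.\tag{B8}$$

It holds because $E+O$ has the same norm as the block matrix with diagonal entries $E$ and $O$ and off-diagonal entries $E^{1/2}O^{1/2}$ and $O^{1/2}E^{1/2}$.

### 4. Balance of escape and return

Let $U=\{\mathrm{dist}(X,\mathcal A)<r\}$. Let $P$ be the spectral projector of $\hat U$ on $[1/2,1]$, and let $Q=1-P$. Then $P\le2\hat U$ and $Q\le2(1-\hat U)$.

*Escape.* For small $r$, assumption (iii) provides a time $\tau_0$ at which the flow maps the closed $2r$-neighborhood of $\mathcal A$ into its $r/2$-neighborhood. Set $\beta=\beta(\tau_0,r)$.

If $Z_j$ meets $U$ for some $j\ge1$, then $\xi^j$ lies in the larger neighborhood. Thus (B6) applies with $u=0$ and $Z=U^c$. Let $O$ be either $\mathcal T_{\tau_0}(Q)$ or $\mathcal T_{\tau_0}(1-\hat U)$. Then

$$\|POP\|=\|O^{1/2}PO^{1/2}\|\le2\sum_{j:\,Z_j\cap U\ne\emptyset}\|O^{1/2}\hat Z_jO^{1/2}\|\le C'e^{-\beta n},$$

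where (B7) handles $j=0$. By (B8),

$$\mathcal T_{\tau_0}(Q)\le Q+C'e^{-\beta n/2},\qquad\mathcal T_{\tau_0}(1-\hat U)\le Q+C'e^{-\beta n/2}.\tag{B9}$$

*Return.* Apply the steering lemma with $\omega=\nu\beta/8$, and let $\tau_1\ge\tau_*$ be a multiple of $\tau_0$. Neither $\beta$ nor $\tau_1$ depends on $\Pi$. We may therefore take $\epsilon'$ smaller than the values of $\lambda$ belonging to both times.

We now use the events $Z_j$ belonging to $\tau_1$. Let $u^j$ be the control that steers $\xi^j$. Equations (B6) and (B8) give

$$\mathcal T_{\tau_1}^{u^j}(P)\ge\hat Z_j-o(1)\qquad(n\to\infty).$$

By (B7), every state $\sigma$ gives probability at least $1/C'$ to some $Z_j$ with $j\ge1$. For the corresponding control $u$, we thus have $\mathrm{Tr}[\sigma\mathcal T^u_{\tau_1}(P)]\ge1/C'$.

Next we remove the control. By (13), $\mathcal L=\mathcal L'+\nu\sum_b\mathcal D[F_b]$, where $\mathcal L'$ is a Lindbladian and the operators $F_b=\sum_a\mathsf F_{ab}v_a$ are Hermitian. The evolution is therefore an average over classical white-noise fields. Explicitly, $e^{t\mathcal L}\sigma$ is the mean of the random density matrix that solves the Itô equation

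$$d\sigma_t=\mathcal L\sigma_t\,dt-i\sqrt\nu\sum_b[F_b,\sigma_t]\,dW_b.$$

Adding the drift $u_b/\sqrt\nu$ to each Wiener process $W_b$ produces the controlled evolution. By the Cameron-Martin formula, the likelihood ratio of this shift has second moment

$$\exp\Big(\nu^{-1}\int dt\sum_bu_b^2\Big)\le e^{n\omega/\nu}=e^{\beta n/8}.$$

Since $0\le\mathrm{Tr}(P\sigma_{\tau_1})\le1$, the Cauchy-Schwarz inequality gives

$$\big(\mathrm{Tr}[\sigma\mathcal T_{\tau_1}^u(P)]\big)^2\le e^{\beta n/8}\,\mathrm{Tr}[\sigma\mathcal T_{\tau_1}(P)].$$

The state $\sigma$ was arbitrary, so

$$\mathcal T_{\tau_1}(Q)\le1-p_*,\qquad p_*=e^{-\beta n/8}/C'.\tag{B10}$$

*Stationarity.* Put $O=\mathcal T_{\tau_1}(Q)$. Iterating (B9) gives $O\le Q+C'e^{-\beta n/2}$, and hence $\|OP\|^2\le\|POP\|\le C'e^{-\beta n/2}$. This controls the coherences between $P$ and $Q$. Using $O=QOQ+PO+QOP$ and (B10), we find

$$O\le(1-p_*)Q+C'e^{-\beta n/4}.$$

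A stationary state has $\mathrm{Tr}(\rho O)=\mathrm{Tr}(\rho Q)$. Therefore $\mathrm{Tr}(\rho Q)\le C'e^{-\beta n/8}$. Evaluating the second inequality of (B9) in $\rho$ proves (B1).

## Appendix C: Mutual information on the attracting set

We first record a continuity property. If two random profiles satisfy $\mathbb E\|\xi-\xi'\|\le x$, then by Eq. (8) their values of $\chi$ differ by at most $C\sqrt x$. Thus $\chi$ is weakly continuous on the compact set of probability measures on $\mathcal A$, and the extrema $\chi_\pm$ are attained.

Take any measure on $\mathcal A$ and average its images under $\phi_t$ over $\tau\le t\le2\tau$. As $\tau\to\infty$, every limit point of such averages is invariant. We can therefore fix $\tau$ so large that all such averages have

$$\chi_--\eta/2\le\chi\le\chi_++\eta/2.\tag{C1}$$

We now compare these averages with the ensemble of Eq. (9). From here on, $\mathbb E$ also averages over the copies, with weights $n/N$.

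Consider the function $\varphi=\sum_{\mathcal M}n\,\mathrm{dist}(X_{\mathcal M},\mathcal A)$. Changing one outcome changes it by at most $C$, so $\|\hat\varphi\|_L\le C$. In a product state with profile $\xi$, the outcomes are independent, and the mean of $\|X-\Pi\xi\|$ is at most $C'/\sqrt n$. Equation (9) at a time $t_0$, together with (B1), then gives

$$\Delta_0\equiv\mathbb E\,\mathrm{dist}\big(\Pi\xi^\ell(t_0),\mathcal A\big)\le r+C\eta_{t_0}+C'\sqrt\epsilon.$$

For each copy, let $\zeta^\ell$ be a point of $\mathcal A$ nearest to $\Pi\xi^\ell(t_0)$. The argument for (B3) shows that $\Pi\xi^\ell$ solves Eq. (11) up to a source of norm $C\epsilon'$. Grönwall's inequality yields

$$\mathbb E\|\Pi\xi^\ell(t_0+t)-\phi_t\zeta^\ell\|\le Ce^{Ct}(\Delta_0+\epsilon').$$

The fields in the network are within $C\epsilon'$ of $K\Pi\xi^\ell$. Equation (B2) therefore gives a bound without coarse graining:

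$$\mathbb E\|\xi^\ell(t_0+t)-\phi_t\zeta^\ell\|\le Ce^{-\gamma_0t}+Ce^{Ct}(\Delta_0+\epsilon').\tag{C2}$$

We apply Eq. (10) to the window $[t_0+\tau,t_0+2\tau]$ and choose the parameters in the following order:

1. the time $\tau$, large;
2. the time $t_0$, large, and the radius $r$, small;
3. the accuracy $\epsilon'$, small, which fixes $\Pi$;
4. the tolerance $\epsilon$, small, which makes $n$ and $z$ large.

The errors in (10) and (C2) then become as small as desired. By the continuity property and the concavity of the square root, $I_M/N$ is within $\eta/2$ of a weighted mean of values obeying (C1). This proves Eq. (15).

If the invariant measure is unique, then $\chi_-=\chi_+$, and time averages along every trajectory on $\mathcal A$ converge to that measure. This proves Eq. (16).

## Appendix D: Attractors of the LMG model

*Disordered pumping.* For all-to-all coupling, the spatial means of the profile obey closed equations. With $\varrho=|\langle s\rangle|^2$, $m_0=\gamma/\Gamma$ and $\varrho_0=2m_0(\langle p\rangle-m_0)>0$, they read

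$$d_t\varrho=\Gamma(\langle m\rangle-m_0)\varrho,\qquad d_t\langle m\rangle=-\tfrac\Gamma2(\varrho-\varrho_0)-\gamma(\langle m\rangle-m_0).\tag{D1}$$

The function $\Psi=\varrho-\varrho_0\ln\varrho+(\langle m\rangle-m_0)^2$ has compact sublevel sets in the region $\varrho>0$. It satisfies $d_t\Psi=-2\gamma(\langle m\rangle-m_0)^2$. By LaSalle's principle, all solutions with $\varrho>0$ converge to $(\varrho_0,m_0)$. The Jacobian at this point has trace $-\gamma$ and determinant $\Gamma^2\varrho_0/2$, so the point is exponentially stable.

The profile $p(x)\langle\xi\rangle/\langle p\rangle$ solves the same one-unit equations as $\xi(x)$, with the same field. Their difference therefore decays at rate $\gamma/2$. Thus the cycle of Sec. III uniformly attracts a neighborhood of itself. Its basin is the dense set $\langle s\rangle\ne0$, which proves (iii).

*Power-law couplings.* The kernel in Eq. (20) is convex and decreasing in the distance. It is therefore a positive mixture of a constant and triangular kernels, and hence positive semidefinite. Its cell averages converge in $L^1$, and $G_{ij}=O(N^{\theta-1})$. The networks are thus $\epsilon$-copies with $\epsilon\to0$ and $z\to\infty$.

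The kernel $G-(1-\theta)$ is nonnegative and has row integrals $\theta$. Consequently, $G$ has $L^2$ operator norm at most $\theta$ on functions of zero mean.

Put $\tilde\xi=\xi-\langle\xi\rangle$. Since $\tilde\xi\cdot B(f,\tilde\xi)=0$ and $\langle\tilde\xi\rangle=0$,

$$\tfrac12d_t\langle|\tilde\xi|^2\rangle\le-\tfrac\gamma2\langle|\tilde\xi|^2\rangle+\big\langle\tilde\xi\cdot B(K\tilde\xi,\langle\xi\rangle)\big\rangle\le-\big(\tfrac\gamma2-|\kappa|\theta\big)\langle|\tilde\xi|^2\rangle.$$

For $2|\kappa|\theta<\gamma$, every trajectory therefore approaches the uniform profiles exponentially. Among these profiles the basin of the cycle is dense.

The spatial mean obeys (D1) up to a source of order $\langle|\tilde\xi|^2\rangle$. For initial profiles near the cycle, this source is small and decays exponentially. The exponential stability of $(\varrho_0,m_0)$ then gives uniform attraction, which proves (iii).
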